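\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ni}{\mathbb{N}_\infty}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sr}{\mathbb{S}}
\newcommand{\Diff}{\mathbf{D}}
\newcommand{\fix}{\mathbf{fix}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\ax}[1]{\textbf{[#1]}}

\title{Complete axioms for fixpoint and differentiation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

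\begin{document}
\maketitle

\begin{abstract}
Galal and Lemay proposed axioms for the interaction of derivatives and fixpoints in Cartesian differential categories and proved them sound in the standard models. We prove completeness theorems for this theory. We give a finite list of axioms that yields exactly the first-order equations between sums, derivatives and fixpoints valid in the weighted relational models, that is, for power series over continuous semirings. We deduce that validity is decidable. For guarded fixpoints the existing axioms are already complete, and they prove every guarded identity of real polynomial calculus. For arbitrary fixpoints they are incomplete, and we complete them with two equations on infinite multiples and Hadamard's lemma. Finally, no recursive axiomatization exists if one admits all cpo-enriched models, or recursion at function types.
\end{abstract}

\section{Introduction}

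Functions defined by fixpoint equations are differentiated in many parts of mathematics and computer science. This happens in the implicit function theorem, in Newton's method for program analysis \cite{EKL10}, in the enumeration of recursively specified structures \cite{PSS12}, and in the automatic differentiation of recursive programs \cite{MP21}. All of these rely on identities that move derivatives, sums and fixpoints past one another. Such identities are usually justified one at a time, by a limit argument.

Without derivatives, limit arguments can be replaced by algebra. Iteration theories give all the equations of least fixpoints \cite{BE93,SP00}. Kleene algebra gives all the equations of regular languages \cite{Kro91,Koz94}, and there is a corresponding theorem for languages with multiplicities \cite{BE09}. These completeness theorems guarantee that a calculus built on the axioms misses no law.

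Galal and Lemay \cite{GL24} brought derivatives into this picture. They equipped the Cartesian differential categories of Blute, Cockett and Seely \cite{BCS09} with a fixpoint operator, subject to one new axiom, the \emph{differential-fixpoint rule}. They verified this rule in a range of models, chiefly the weighted relational models, and offered it as a basis for calculi that have both differentiation and recursion. Their work leaves open whether any law is missing, and whether the valid laws can be axiomatized at all.

In this paper we answer both questions. We consider terms built from unknown functions by composition, sums, derivatives and fixpoints, nested in any way. If every recursion is \emph{guarded}, that is, passes through an unknown function, then nothing is missing: the axioms of \cite{GL24} prove every equation that is true for real polynomials (Theorem~\ref{thm:guarded}). For unguarded recursion there are further laws. Our main result is that three more axioms account for all of them (Theorem~\ref{thm:main}). It follows that the equational theory of the weighted relational models is decidable (Corollary~\ref{cor:dec}), and that two equations suffice to complete the axioms for the ordinary relational model (Corollary~\ref{cor:bool}). We also show that the two natural enlargements of the problem have no solution. The equations of all cpo-enriched models are not recursively enumerable, and neither are those of the weighted relational models once recursion at function types is allowed (Theorems~\ref{thm:cpo} and~\ref{thm:closed}).

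An example shows where the difficulty lies. Write $\mu y.\,u$ for the least solution of $y=u$, and let $g(a)=\mu y.\,(a+f(y))$. The differential-fixpoint rule says that
\[
g'(a)\cdot b=\mu z.\,\bigl(b+f'(g(a))\cdot z\bigr).
\]
For $f(y)=y^2$ this is the familiar formula $g'=1/(1-2g)$ for the Catalan series. Now consider the unguarded fixpoint $\omega x=\mu y.\,(x+y)$, which multiplies $x$ by infinity. Every power series $f$ with coefficients in $[0,\infty]$ satisfies
\begin{equation}\label{eq:intro}
f(x+y)+f(0)+\omega\, f''(x+y)\cdot(x,y)\;=\;f(x)+f(y)+\omega\, f''(x+y)\cdot(x,y),
\end{equation}
because the last summand absorbs the monomials that involve both $x$ and $y$. This equation does not follow from the axioms of \cite{GL24} (Section~\ref{sec:cpo}). Its natural proof uses the Taylor remainder $f(x+y)-f(x)-f(y)+f(0)$, for which the language has no term. Hadamard's lemma supplies such remainders. We prove that nothing more is needed, however deeply this phenomenon is nested inside other fixpoints.

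\medskip
\noindent\textbf{Outline:} Section~\ref{sec:back} recalls the background. Section~\ref{sec:had} introduces the new axioms. In Section~\ref{sec:terms} we put terms in normal form and interpret them as series on trees. Section~\ref{sec:guarded} proves completeness for guarded fixpoints, and Section~\ref{sec:main} proves it in general. Section~\ref{sec:cons} derives decidability and treats the idempotent models. Section~\ref{sec:limits} contains the two impossibility results, and Section~\ref{sec:concl} lists open problems.

\medskip
\noindent\textbf{Related works:} Rules for the derivative of a fixpoint are proved sound in \cite{Ehr23,GL24,EW26}. To our knowledge, no completeness or decidability theorem was known for the theory of \cite{GL24}. The closest results concern \emph{multilinear} operations and have no derivatives. Bloom and \'Esik axiomatized rational series of words over $\NN\cup\{\infty\}$ \cite{BE09}, and \'Esik treated regular tree languages and tree series \cite{Esi10,Esi11}. We borrow two ideas from that literature: separating finite from infinite coefficients \cite{BE09}, and joining two equivalent automata by a third one built from generators of a monoid \cite{BLS06,EM10}. Our operations are nonlinear, which causes two new problems. A single operation has infinitely many transitions, and the part of a term that lies outside a regular language need not be a term. We solve the first with the linear independence of exponentials and the second with Hadamard's lemma, whose use as an axiom goes back to the Fermat theories of Dubuc and Kock \cite{DK84}. Our trees are those of Butcher series \cite{But72}. In the idempotent case our axioms reduce to the Taylor formula of Hopkins and Kozen \cite{HK99}.

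\medskip
\noindent\textbf{Conventions:} We write $[r]=\{1,\dots,r\}$ and $\Ni=\NN\cup\{\infty\}$, with $0\cdot\infty=0$ and $0^0=1$. For a multi-index $M$, we write $|M|$ for the sum of its entries. Maps are written with variables, as in the term calculus of \cite[Section 4]{BCS09}, and an equation with variables is an equation between maps. Semirings are commutative.

\section{Traced Cartesian Differential Categories}\label{sec:back}

This section fixes notation and recalls what we use from \cite{BCS09,GL24}.

\begin{definition}
A \textbf{Cartesian differential category} is a category with finite products whose hom-sets are commutative monoids, such that precomposition and the projections preserve sums and $0$, together with an operator sending $f:A\to B$ to $\Diff[f]:A\times A\to B$ and satisfying:
\begin{description}
\item[\ax{CD.1}] $\Diff[0]=0$ and $\Diff[f+g]=\Diff[f]+\Diff[g]$;
\item[\ax{CD.2}] $\Diff[f](x,0)=0$ and $\Diff[f](x,y+z)=\Diff[f](x,y)+\Diff[f](x,z)$;
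\item[\ax{CD.3}] $\Diff[1]=\pi_2$ and $\Diff[\pi_j]=\pi_j\circ\pi_2$;
\item[\ax{CD.4}] $\Diff[\langle f,g\rangle]=\langle\Diff[f],\Diff[g]\rangle$;
\item[\ax{CD.5}] $\Diff[g\circ f](x,y)=\Diff[g](f(x),\Diff[f](x,y))$;
\item[\ax{CD.6}] $\Diff[\Diff[f]](x,y,0,z)=\Diff[f](x,z)$;
\item[\ax{CD.7}] $\Diff[\Diff[f]](x,y,z,0)=\Diff[\Diff[f]](x,z,y,0)$.
\end{description}
\end{definition}

The partial derivative of $f(a,x)$ in the direction $y$ is $\partial_xf(a,x)\cdot y=\Diff[f]((a,x),(0,y))$. The map $f$ is \textbf{linear in $x$} if $\partial_xf(a,x)\cdot y=f(a,y)$. It is \textbf{linear} if it is linear in the tuple of all its variables. We use the following standard facts freely \cite{BCS09,CL22,GaL21}. A map linear in $x$ is additive in $x$, and it stays linear in $x$ when we differentiate it in other variables or substitute for them maps that do not involve $x$. The total derivative is the sum of the partial derivatives. Iterated partial derivatives do not depend on the order of differentiation and are linear in each direction. The \emph{Leibniz rule} follows: if $h(x;u_1,\dots,u_k)$ is linear in each $u_j$, then the derivative of $h(x;x,\dots,x)$ in the direction $y$ is the derivative in the first argument, plus the $k$ terms in which one of the other arguments is replaced by $y$.

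\begin{definition}
A \textbf{Conway operator} sends $f:A\times X\to X$ to a map $\fix(f):A\to X$, written $\mu x.\,f(a,x)$, naturally in $A$, and satisfies the dinaturality and diagonal identities
\[
\mu y.\,h(a,g(a,y))=h\bigl(a,\mu z.\,g(a,h(a,z))\bigr),\qquad \mu y.\,\mu z.\,f(a,y,z)=\mu y.\,f(a,y,y).
\]
A \textbf{traced Cartesian differential category} is a Cartesian differential category with a Conway operator satisfying the \textbf{differential-fixpoint rule}
\begin{equation}\label{eq:rule}
\Diff[\fix(f)](a,a')=\pi_2\Bigl(\mu(x,x').\,\bigl(f(a,x),\ \Diff[f]((a,x),(a',x'))\bigr)\Bigr).
\end{equation}
It is \textbf{linearly uniform} if, for every linear map $h$,
\[
h(f(a,x))=g(a,h(x))\quad\text{implies}\quad h(\mu x.\,f(a,x))=\mu y.\,g(a,y).
\]
\end{definition}

This presentation of Conway operators is equivalent to the one in \cite{GL24}; see \cite{Has97,SP00}. In particular $\fix(f)$ is a fixpoint of $f$, and Beki\v{c}'s identity holds, so that systems can be solved one variable at a time. For a linear endomorphism $L$, the map $L^*(x)=\mu y.\,(x+Ly)$ is linear, and $(L+L')^*=(L^*L')^*L^*$ \cite[Section 5]{GL24}. Beki\v{c}'s identity gives the usual block formula for the star of a matrix \cite{BE93}.

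\begin{example}
Let $\Sr$ be a continuous semiring. The objects of the \textbf{weighted relational model} $\Rel^{\Sr}_!$ are sets. A map $I\to J$ is a $J$-indexed family of formal power series over $\Sr$ in commuting variables indexed by $I$. Composition is substitution, products are disjoint unions, $\Diff$ is the formal derivative, and $\fix$ is the least fixpoint. This is a Cartesian closed, linearly uniform traced Cartesian differential category \cite{LMMP13}, \cite[Section 7.2]{GL24}. The Boolean semiring gives the relational model $\Rel_!$.
\end{example}

\section{Infinite Multiples and Remainders}\label{sec:had}

Every object of a traced Cartesian differential category has a linear endomorphism $\omega=1^*$, so that $\omega x=\mu y.\,(x+y)$. Under linear uniformity it commutes with all linear maps, and so acts componentwise on products. Two of our axioms describe how $\omega$ passes through a nonlinear map. The third provides remainders.

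\begin{definition}\label{def:had}
A \textbf{Hadamard category} is a linearly uniform traced Cartesian differential category in which every map $f(a,x)$ satisfies:
\begin{description}
\item[\ax{H.1}] $f(a,\omega x)=f(a,0)+\omega\,\partial_xf(a,x)\cdot x$;
\item[\ax{H.2}] $\omega f(a,\omega x)=\omega f(a,x)$;
\item[\ax{H.3}] there is a map $g(a,x;y)$, linear in $y$, such that $f(a,x)=f(a,0)+g(a,x;x)$.
\end{description}
\end{definition}

Axiom \ax{H.3} is Hadamard's lemma. It is existential, but it imposes no uniqueness or coherence on $g$. If we name $g$ by an auxiliary combinator, it becomes two equations, and linear uniformity is then the only axiom that is not an equation. None of the axioms mentions an order, a limit, or division by integers.

\begin{proposition}\label{prop:sound}
Every $\Rel^{\Sr}_!$ is a Hadamard category.
\end{proposition}
\begin{proof}
Here $\omega$ is multiplication by the scalar $\sum_{k\in\NN}1$, which we also write $\omega$. It satisfies $\omega^k=k\omega=\omega$ for $k\geq1$. Write a component of $f$ as $\sum_n f_n(a)x^n$, where $n$ ranges over finite multisets. Both sides of \ax{H.1} equal $f_0(a)+\omega\sum_{n\neq0}f_n(a)x^n$, and both sides of \ax{H.2} equal $\omega\sum_nf_n(a)x^n$. For \ax{H.3}, choose an element $i(n)$ of each nonempty $n$, and put $g(a,x;y)=\sum_{n\neq0}f_n(a)\,x^{n-[i(n)]}\,y_{i(n)}$.
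\end{proof}

We write $f\leq g$ when $f+e=g$ for some map $e$. This is a preorder, and we do not assume that it is antisymmetric.

\begin{lemma}\label{lem:basic}
The following hold in a Hadamard category.
\begin{enumerate}[(i)]
\item $1+\omega=\omega+\omega=\omega\omega=\omega$. Hence matrices over $\Ni$ act as linear maps between powers of any object $X$, with $\infty$ acting as $\omega$. This action preserves sums and products, and the star of a square matrix $L$ is the matrix $\sum_kL^k$ computed in $\Ni$.
\item Every map is monotone for $\leq$. If $f\leq\omega g$, then $\omega f+\omega g=\omega g$.
\item For every map $F(a,x_1,\dots,x_n)$ and indices $b_1,\dots,b_k$,
\[
\partial_{x_{b_1}}\cdots\partial_{x_{b_k}}F(a,x)\cdot(x_{b_1},\dots,x_{b_k})\leq\omega F(a,x).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The fixpoint equation gives $1+\omega=\omega$, and \ax{H.2} for $f(a,x)=x$ gives $\omega\omega=\omega$. Thus $\omega=\omega(1+\omega)=\omega+\omega$. By the block formula, it suffices to check the claim about stars on scalars. We have $0^*=1$ and $1^*=\omega$. Since $\omega(x+y)=\omega x+\omega(\omega y)$, uniformity for $\omega$ gives $\omega\omega=\omega^*\omega$. For $1\leq k\leq\infty$ we obtain $(1+k)^*=(\omega k)^*\omega=\omega^*\omega=\omega$.

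(ii) Applying \ax{H.3} to $(p,e)\mapsto F(p+e)$ gives $F(p)\leq F(p+e)$. If $\omega g=f+e$, then $\omega g=\omega\omega g=\omega f+\omega e$, and adding $\omega f$ does not change this sum.

(iii) By \ax{H.2} and \ax{H.1}, $\omega f(a,x)=\omega f(a,0)+\omega\,\partial_xf(a,x)\cdot x$. Hence $\partial_xf(a,x)\cdot x\leq\omega f(a,x)$. Apply this once for each differentiation, treating the earlier directions as parameters, and use $\omega\omega=\omega$.
\end{proof}

\section{Terms and Trees}\label{sec:terms}

Fix a finite signature of function symbols, each with an arity. \textbf{Terms} $t:m\to n$, where $m,n\in\NN$, are generated from the symbols $f:r\to1$, the projections and $0$. The constructors are tupling, composition, sum, $\Diff$ (from $m\to n$ to $2m\to n$) and $\fix$ (from $m+n\to n$ to $m\to n$). An \textbf{interpretation} in a traced Cartesian differential category consists of an object $X$ and a map $X^r\to X$ for each symbol of arity $r$. It assigns a map $X^m\to X^n$ to each term $m\to n$. An equation \textbf{holds} in the category if its two sides agree under all interpretations. Equations can be checked componentwise, so in proofs of completeness we take $n=1$.

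\begin{definition}
The \textbf{linear part} of $t:m\to n$ is a matrix $\lin(t)\in\Ni^{n\times m}$. It is $0$ for a symbol, and the evident matrix for projections, $0$, tuples, composites and sums. We put $\lin(\Diff[t])=(0\mid\lin(t))$. If $\lin(u)=(L_1\mid L_2)$, where the square block $L_2$ corresponds to the recursion variables, we put $\lin(\fix(u))=L_2^*L_1$. A term is \textbf{guarded} if $L_2$ is nilpotent for each of its subterms $\fix(u)$.
\end{definition}

For example, a term is guarded if its recursion variables occur only underneath function symbols. The term $\omega$ is not guarded.

\subsection{Normal forms}

We write $f^{(k)}(p;q_1,\dots,q_k)$ for the $k$-th derivative of a symbol $f$ at $p\in X^r$ in the directions $q_j\in X^r$. A \textbf{flat map} $P:X^m\to X^n$ is a formal finite sum of expressions
\begin{equation}\label{eq:flat}
z\longmapsto v\,f^{(k)}(L_0z;L_1z,\dots,L_kz),\qquad v\in\Ni^n,\quad L_j\in\Ni^{r\times m}.
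\end{equation}
Its \textbf{order} is the largest $k$ that occurs. It is \textbf{integral} if all entries of its vectors and matrices are finite. Flat maps are closed under sums, tupling and composition with matrices on either side. By the Leibniz rule they are closed under $\Diff$. The same is true of integral flat maps and integral matrices.

\begin{proposition}\label{prop:nf}
From a term $t$ one can compute a matrix $\Lambda$ and a flat map $P$ such that
\[
t(a)=\lin(t)\,a+\Lambda\,\mu z.\,P(a,z)
\]
in every Hadamard category. If $t$ is guarded, then these data are integral and the equation holds in every traced Cartesian differential category.
\end{proposition}
\begin{proof}
We use induction on $t$. Projections and $0$ are matrices, and a symbol satisfies $f(a)=\mu z.\,f(a)$. For sums and tuples we juxtapose the two systems, using Beki\v{c}'s identity. For a composite $t'\circ t$ with data $L',\Lambda',P'$ and $L,\Lambda,P$, the same identity lets us use the system
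\[
(z,z')\longmapsto\bigl(P(a,z),\ P'(La+\Lambda z,z')\bigr).
\]
For $\Diff[t]$ we apply \eqref{eq:rule}, whose right-hand side is again the fixpoint of a flat map.

Finally, let $u(a,y)=L_1a+L_2y+\Lambda\,\mu z.\,P(a,y,z)$, and put $h(a,z)=L_2^*(L_1a+\Lambda z)$. The diagonal identity allows us to solve first for the displayed linear occurrence of $y$. Using then dinaturality and the diagonal identity again, we get
\[
\mu y.\,u(a,y)=\mu y.\,h\bigl(a,\mu z.\,P(a,y,z)\bigr)=h\bigl(a,\mu z.\,P(a,h(a,z),z)\bigr).
\]
This has the required form by Lemma~\ref{lem:basic}(i). If $L_2$ is integral and nilpotent, unfolding the fixpoint equation shows that $L_2^*$ is the finite sum $\sum_kL_2^k$, and that lemma is not needed.
\end{proof}

From now on we regard the variables $a_1,\dots,a_m$ of the terms under comparison as additional symbols of arity $0$. They remain parameters of every map, and we never differentiate with respect to them again. Add an unknown with equation $z_i=a_i$ for each of them, and juxtapose the two systems. Any two terms $t_1,t_2:m\to1$ then take the form
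\begin{equation}\label{eq:system}
t_i=\Lambda_i\,\mu P\qquad(i=1,2),
\end{equation}
where $P:X^n\to X^n$ is flat, $\mu P=\mu z.\,P(z)$, and the $\Lambda_i$ are row vectors.

\subsection{The tree interpretation}

Let $\Tr$ be the set of finite trees defined inductively as follows. If $f$ has arity $r$, then $f[(i_1,\tau_1),\dots,(i_d,\tau_d)]$ is a tree whenever $d\geq0$, $i_l\in[r]$ and $\tau_l\in\Tr$. The order of the children is irrelevant and repetitions are allowed. We call $i_l$ the \emph{position} of the child $\tau_l$.

Take $X=\Tr$ in $\Rel^{\Ni}_!$. Interpret $f(p_1,\dots,p_r)$ as the family whose component at the above tree is the monomial $\prod_l(p_{i_l})_{\tau_l}$, and whose components at trees with a different root are $0$. In particular, $a_i$ is evaluated at the indicator vector of the leaf $a_i[\,]$. A term $t:m\to n$ then has a value $\sem{t}:\Tr\to\Ni^n$.

Let $P:X^m\to X^n$ be flat, and let $w=((i_1,w_1),\dots,(i_d,w_d))$ be a list with $i_l\in[r]$ and $w_l\in\Ni^m$. Define
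\begin{equation}\label{eq:trans}
P_f(w)=\sum v\sum_{\iota:[k]\hookrightarrow[d]}\ \prod_{j=1}^k\bigl(L_jw_{\iota(j)}\bigr)_{i_{\iota(j)}}\prod_{l\notin\mathrm{im}\,\iota}\bigl(L_0w_l\bigr)_{i_l},
\end{equation}
where the first sum ranges over the summands \eqref{eq:flat} of $P$ with symbol $f$. This expression is symmetric in the entries of the list and linear in each $w_l$. If $P$ is integral, it extends to a multilinear map on rational vectors.

\begin{lemma}\label{lem:tree}
In the tree interpretation, the components of $\mu P$ satisfy
\[
(\mu P)_{f[(i_1,\tau_1),\dots,(i_d,\tau_d)]}=P_f\bigl((i_1,(\mu P)_{\tau_1}),\dots,(i_d,(\mu P)_{\tau_d})\bigr).
\]
They are therefore computable, and they are finite if $P$ is integral. They do not change if $X$ is cut down to a subset of $\Tr$ that is closed under subtrees.
\end{lemma}
\begin{proof}
Formula \eqref{eq:trans} is the Leibniz rule for the monomial that interprets $f$. The displayed equation is thus a component of $\mu P=P(\mu P)$. It determines $\mu P$ by induction on trees, and it holds equally in the restricted interpretation.
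\end{proof}

\section{Guarded Fixpoints}\label{sec:guarded}

To prove $\Lambda_1\mu P=\Lambda_2\mu P$, we look for a matrix $G$ and a map $C$ with $\Lambda_1G=\Lambda_2G$ and $G\circ C=P\circ G$. Uniformity then gives $\mu P=G\,\mu C$, and the equation follows. To find $C$, we show that $P\circ G$ and the numbers \eqref{eq:trans} have expansions with the same coefficients. We state this with an extra index $\theta$, which will be needed in Section~\ref{sec:main}.

Let $\Bl$ be a finite set of \emph{blocks}. Each block $b$ has a variable $x_b$ and finitely many variables $y_{b,j}$, all of type $X$. Let $\sigma,M,N$ be multi-indices over the pairs $p=(b,j)$, and let $\sigma_b,M_b,N_b$ be their restrictions to the block $b$. For a map $F$ of the variables $x_b$, possibly with parameters, define $F\langle\sigma,M\rangle(y)$ as follows. First differentiate $F$, for each $(b,j)$, exactly $M_{b,j}$ times with respect to $x_b$ in the direction $y_{b,j}$. Then substitute $\sum_j\sigma_{b,j}\,y_{b,j}$ for each $x_b$. Define also
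\[
\varphi_{\sigma,M}(N)=\prod_p\frac{N_p!}{(N_p-M_p)!}\,\sigma_p^{\,N_p-M_p}
\]
if $M\leq N$, and $\varphi_{\sigma,M}(N)=0$ otherwise.

\begin{lemma}\label{lem:expand}
Let $\Theta$ be a finite set, and for each $\theta\in\Theta$ let $(g_{\theta,j})_j$ be a finite family in $\NN^n$. Let $f$ be a symbol of arity $r$. Take $\Bl=[r]\times\Theta$, give the block $(i,\theta)$ one variable $y_{i,\theta,j}$ for each $g_{\theta,j}$, and put
\[
\Phi(x)=f\Bigl(\sum_\theta x_{1,\theta},\dots,\sum_\theta x_{r,\theta}\Bigr).
\]
Let $A:X^n\to X^n$ be an integral flat map, and let $A^f$ be the sum of its summands with symbol $f$. There are finitely many vectors $v_{\sigma,M}\in\NN^n$, with $|M|$ at most the order of $A$, such that
\begin{align}
A^f\Bigl(\sum_{\theta,j}g_{\theta,j}\,y_{\theta,j}\Bigr)&=\sum_{\sigma,M}v_{\sigma,M}\,\Phi\langle\sigma,M\rangle(y),\label{eq:exp1}\\
A_f(g^N)&=\sum_{\sigma,M}v_{\sigma,M}\,\varphi_{\sigma,M}(N)\qquad\text{for all }N.\label{eq:exp2}
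\end{align}
Equation \eqref{eq:exp1} holds in every Cartesian differential category, with $y_{i,\theta,j}$ set to $y_{\theta,j}$. In \eqref{eq:exp2}, $g^N$ is the list with $N_{i,\theta,j}$ copies of $(i,g_{\theta,j})$.
\end{lemma}
\begin{proof}
It suffices to treat one summand \eqref{eq:flat}. For $p=(i,\theta,j)$ put $\sigma_p=(L_0g_{\theta,j})_i$ and $u^l_p=(L_lg_{\theta,j})_i$. Expanding the $k$ directions by additivity, the left side of \eqref{eq:exp1} becomes
\[
v\sum_{p_1,\dots,p_k}u^1_{p_1}\cdots u^k_{p_k}\,\Phi\langle\sigma,M\rangle(y),
\]
where $M_p$ is the number of occurrences of $p$ in $(p_1,\dots,p_k)$. In \eqref{eq:trans}, group the injections $\iota$ by the indices $p_1,\dots,p_k$ of the entries they select. Each group has $\prod_pN_p!/(N_p-M_p)!$ members, and the unselected entries contribute $\prod_p\sigma_p^{N_p-M_p}$. This gives the same sum with $\varphi_{\sigma,M}(N)$ in place of $\Phi\langle\sigma,M\rangle(y)$.
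\end{proof}

\begin{lemma}\label{lem:indep}
Let $V\subseteq\QQ^n$ be a subspace, and let $\psi(N)=\sum v_{\sigma,M}\,\varphi_{\sigma,M}(N)$ be a finite sum with $v_{\sigma,M}\in\QQ^n$. All the $v_{\sigma,M}$ lie in $V$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\psi(N)\in V$ for all $N$.
\item Every $\sigma$ in the sum has $\sigma_b\neq0$ for all $b$, and there is $K$ such that $\psi(N)\in V$ whenever $|N_b|\geq K$ for all $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
By applying linear forms that vanish on $V$, it suffices to show that the functions $\varphi_{\sigma,M}$ in question are linearly independent on the stated domain. Their exponential generating series are
\[
\sum_N\varphi_{\sigma,M}(N)\,\frac{\xi^N}{N!}=\xi^Me^{\sigma\cdot\xi}.
\]
These series are linearly independent, since different $\sigma$ belong to different joint generalized eigenspaces of the partial derivatives. This proves (i).

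For (ii), suppose first that there is one block. A combination that vanishes for $|N|\geq K$ has a polynomial generating series. A polynomial is a combination of the series with $\sigma=0$, so by the independence just proved the original combination is trivial. For several blocks, both the functions and the domain are products over the blocks, and a tensor product of independent families is independent.
\end{proof}

We will also use Gordan's lemma: for a subspace $V\subseteq\QQ^n$, the monoid $V\cap\NN^n$ is finitely generated. Indeed, it is generated by its minimal nonzero elements, which are finite in number by Dickson's lemma.

Guarded terms also make sense in ordinary calculus. A \textbf{triangular interpretation} takes $X=\RR^d$ and assigns to each symbol a polynomial map whose $j$-th coordinate depends only on the coordinates $j'<j$ of its arguments. By induction, every guarded term then denotes the sum of its linear part and a triangular polynomial map, and each of its fixpoint equations has exactly one solution. To see the last point, solve for the coordinates $j=1,\dots,d$ in turn. At each stage the equation is $y_j=L_2y_j+e$, with $e$ already known and $L_2$ nilpotent.

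\begin{theorem}\label{thm:guarded}
For guarded terms $t_1,t_2:m\to n$, the following are equivalent:
\begin{enumerate}[(i)]
\item $t_1=t_2$ holds in every linearly uniform traced Cartesian differential category;
\item $t_1=t_2$ holds in every weighted relational model;
\item $t_1$ and $t_2$ agree under every triangular interpretation;
\item $\sem{t_1}=\sem{t_2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is immediate. For (ii)$\Rightarrow$(iii), fix $d$ and a bound on the degrees of the interpreting maps. The coefficients of $t_1$ and $t_2$ are polynomials in the coefficients of these maps. When the latter are nonnegative, the elimination described above also computes the fixpoints in $\Rel_!^{[0,\infty]}$. So the polynomials agree at nonnegative arguments, and hence everywhere.

For (iii)$\Rightarrow$(iv), restrict the tree interpretation to the subtrees of a tree $\tau$, listed by increasing size. The result is a triangular interpretation with coefficients in $\NN$. By Lemma~\ref{lem:tree} it gives the values $\sem{t_i}(\tau)$.

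Now assume (iv). By \eqref{eq:system} we have $t_i=\lambda_i\,\mu A$ with $\lambda_i$ and $A$ integral. Let $\alpha(\tau)\in\NN^n$ be the component of $\mu A$ at $\tau$ in the tree interpretation. Let $V$ be the rational span of all the $\alpha(\tau)$, and let $G$ be a matrix whose columns $g_j$ generate $V\cap\NN^n$. By (iv), $\lambda_1$ and $\lambda_2$ agree on $V$, so $\lambda_1G=\lambda_2G$.

Apply Lemma~\ref{lem:expand} to each symbol $f$, with $\Theta$ a singleton. By Lemma~\ref{lem:tree} and multilinearity, $A_f$ sends lists of vectors in $V$ into $V$. Hence $A_f(g^N)\in V$ for all $N$. By \eqref{eq:exp2} and Lemma~\ref{lem:indep}(i), each $v_{\sigma,M}$ lies in $V\cap\NN^n$. We may thus write $v_{\sigma,M}=Gc_{\sigma,M}$, with $c_{\sigma,M}$ a vector of natural numbers.

In any linearly uniform traced Cartesian differential category, let $C(y)$ be the sum of the maps $c_{\sigma,M}\,\Phi\langle\sigma,M\rangle(y)$ over all $f$, $\sigma$ and $M$. Equation \eqref{eq:exp1} says that $G\circ C=A\circ G$. By uniformity $\mu A=G\,\mu C$, and so $t_1=\lambda_1G\,\mu C=\lambda_2G\,\mu C=t_2$.
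\end{proof}

\section{Arbitrary Fixpoints}\label{sec:main}

When infinite coefficients occur, the finite parts of two equal terms need only agree on the trees where nothing infinite is added. We therefore sort the trees according to their infinite coefficients, and use one subspace $V$ for each sort. The sort of a tree depends on how many children of each sort it has. So we need to cut a nonlinear map into pieces according to its degree in each variable, and this is the role of \ax{H.3}. Throughout this section we work in a Hadamard category.

\subsection{Separating the infinite part}

\begin{lemma}\label{lem:split}
For terms $t_1,t_2:m\to1$ there are integral flat maps $A:X^n\to X^n$ and $B:X^{n'}\to X^{n'}$, and integral row vectors $\lambda_i,\kappa_i$, such that in every Hadamard category
\[
t_i=\lambda_i\,\mu A+\kappa_i\,\mu(\omega B)\qquad(i=1,2).
\]
\end{lemma}
\begin{proof}
Start from \eqref{eq:system}. Write every matrix $L$ over $\Ni$ as $L'+\omega L''$ with $L'$ and $L''$ integral. A summand of $P$ has the form $v\,F(Lz)$, where $F=f^{(k)}$ is regarded as a map of all its arguments. We have $L(y+\omega w)=p+\omega q$, where $p=L'y$ and $q=L''y+(L'+L'')w$. Axiom \ax{H.1}, applied to $(p,q)\mapsto F(p+q)$, gives
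\[
v\,F(p+\omega q)=v'F(p)+\omega\bigl(v''F(p)+(v'+v'')\,\Diff[F](p+q,q)\bigr).
\]
Summing these equations, we obtain $P(y+\omega w)=A(y)+\omega Q(y,w)$ with $A$ and $Q$ integral and flat.

Put $B(y,w)=(A(y),Q(y,w))$ and $(y_0,w_0)=\mu B$. Uniformity for $(y,w)\mapsto y+\omega w$ gives $\mu P=y_0+\omega w_0$. Uniformity for the first projection gives $y_0=\mu A$. Since $\omega B(z)=\omega B(\omega z)$ by \ax{H.2}, uniformity for $\omega$ gives $\omega\,\mu B=\mu(\omega B)$. Finally,
\[
t_i=\Lambda_i(y_0+\omega w_0)=\Lambda_i'\,y_0+\omega\bigl(\Lambda_i''\,y_0+(\Lambda_i'+\Lambda_i'')\,w_0\bigr),
\]
which has the required form.
\end{proof}

\subsection{Cutting a map into cells}

Fix a set of blocks $\Bl$ and an integer $K\geq1$. A \textbf{cell} is a vector $c\in\{0,\dots,K\}^{\Bl}$. A block $b$ is \textbf{large} for $c$ if $c_b=K$, and \textbf{small} otherwise. The cell $c$ stands for the monomials of degree exactly $c_b$ in each small block and at least $K$ in each large block.

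\begin{lemma}\label{lem:cells}
Every map $\Phi$ of the variables $(x_b)_{b\in\Bl}$ is a sum $\sum_c\Phi_c$ over the cells, where $\Phi_c$ has the following form. There is a map $h_c$ whose arguments are the variables $x_b$ for $b$ large, together with $c_b$ further arguments, called \emph{slots}, for each block $b$. The map $h_c$ is linear in each slot, and $\Phi_c$ is obtained from it by putting $x_b$ in every slot of the block $b$.
\end{lemma}
\begin{proof}
We first observe that if $f$ is linear in a parameter $u$, then the map $g$ in \ax{H.3} can be chosen linear in $u$. Indeed, differentiate the equation $f(a,u,x)=f(a,u,0)+g(a,u,x;x)$ with respect to $u$, at the point $0$ and in the direction $u$. The two occurrences of $f$ are unchanged. The map $g$ becomes linear in $u$ and stays linear in every variable in which it was linear. We can repeat this for several parameters.

Now start from $k_0=f$ and use \ax{H.3} to choose, for $j<K$, maps with
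\[
k_j(a,x;u_1,\dots,u_j)=k_j(a,0;u_1,\dots,u_j)+k_{j+1}(a,x;u_1,\dots,u_j,x),
\]
each linear in the arguments after the semicolon and in the parameters in which $f$ is linear. Then
\[
f(a,x)=\sum_{j<K}k_j(a,0;x,\dots,x)+k_K(a,x;x,\dots,x).
\]
Apply this expansion to one block after another, treating the slots already created as parameters.
\end{proof}

Fix such a decomposition and a cell $c$. Give the blocks variables $y_{b,j}$ as in Section~\ref{sec:guarded}, and put $Y_b=\sum_jy_{b,j}$. Write $\sigma=(\sigma',\sigma'')$ and $M=(M',M'')$, where one prime denotes restriction to the small blocks and two primes restriction to the large blocks.

Let $N'$ be a multi-index over the small blocks with $|N'_b|=c_b$ for each small $b$. Consider all ways of filling the slots of each small block $b$ of $h_c$ so that $y_{b,j}$ is used exactly $N'_{b,j}$ times. Put $x_b$ in the slots of each large block $b$. Let $\Phi_{c,N'}$ be the sum of the resulting maps, and define
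\[
E_{c,N',\sigma'',M''}=\Phi_{c,N'}\langle\sigma'',M''\rangle.
\]

\begin{lemma}\label{lem:pieces}
Suppose that $|M_b|<K$ for all $b$.
\begin{enumerate}[(i)]
\item $\Phi_c\langle\sigma,M\rangle=\sum_{N'}\varphi_{\sigma',M'}(N')\,E_{c,N',\sigma'',M''}$.
\item $E_{c,N',\sigma'',M''}=0$ if $\sigma''_b=0$ for some large block $b$.
\item $E_{c,N',\sigma'',M''}(y)\leq\omega\,\Phi_c(Y)$.
\item If each block has just one variable $Y_b$, then $\omega\,\Phi_c\langle\sigma,M\rangle(Y)=\omega\,\varphi_{\sigma,M}(c)\,\Phi_c(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a small block $b$, the variable $x_b$ occurs only in slots. By the Leibniz rule, differentiation distributes the directions injectively over these slots, and the remaining slots receive $\sum_j\sigma_{b,j}y_{b,j}$. Expand by additivity. A given filling with content $N'$ arises from $\prod_pN'_p!/(N'_p-M'_p)!$ injections, each time with coefficient $\prod_p(\sigma'_p)^{N'_p-M'_p}$.

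(ii) In each term of the Leibniz expansion, fewer than $K$ of the $K$ slots of $b$ receive a direction. Some slot therefore receives $x_b=0$, and the term vanishes.

(iii) In $h_c$, put independent variables $e$ in the small slots and $x_b$ in the slots of each large block $b$. Differentiate $|M''_b|$ times with respect to each large $x_b$, in independent directions $d$. Call the result $R(x;d;e)$. Each filling contributes to $E_{c,N',\sigma'',M''}$ a value of $R$ in which $x_b=\sum_j\sigma_{b,j}y_{b,j}\leq\omega Y_b$, and in which each variable of $d$ or $e$ belonging to the block $b$ is some $y_{b,j}\leq Y_b$. By monotonicity, \ax{H.2} and Lemma~\ref{lem:basic}(iii), this value is at most
\[
R(\omega Y;Y;Y)\leq\omega R(\omega Y;Y;Y)=\omega R(Y;Y;Y)\leq\omega\,\Phi_c(Y).
\]
A finite sum of such values obeys the same bound, since $\omega+\omega=\omega$.

(iv) There is now only one $N'$, the restriction of $c$, and only one filling. By (i), $\Phi_c\langle\sigma,M\rangle=\varphi_{\sigma',M'}(N')\,E$, where $E=E_{c,N',\sigma'',M''}$. If $\sigma_b=0$ for some large $b$, then $E=0$ by (ii), and $\varphi_{\sigma,M}(c)=0$ because it has the factor $0^{K-M_b}$. Otherwise, the large blocks contribute a positive integer factor to $\varphi_{\sigma,M}(c)$, and it remains to show that $\omega E=\omega\,\Phi_c(Y)$. The Leibniz expansion of $E$ has a term in which all directions go into slots. As $\sigma_bY_b\geq Y_b$ for large $b$, this term is at least $\Phi_c(Y)$ by monotonicity. With (iii) we get $\Phi_c(Y)\leq E\leq\omega\,\Phi_c(Y)$. Two applications of Lemma~\ref{lem:basic}(ii) give $\omega E=\omega E+\omega\,\Phi_c(Y)=\omega\,\Phi_c(Y)$.
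\end{proof}

\subsection{Completeness}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For arbitrary terms $t_1,t_2:m\to n$, the following are equivalent:
\begin{enumerate}[(i)]
\item $t_1=t_2$ holds in every Hadamard category;
\item $t_1=t_2$ holds in $\Rel^{\Sr}_!$ for every continuous semiring $\Sr$;
\item $t_1$ and $t_2$ agree under every interpretation on a finite set in $\Rel^{\Ni}_!$;
\item $\sem{t_1}=\sem{t_2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:sound} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(iv), restrict the tree interpretation to the subtrees of a given tree and use Lemma~\ref{lem:tree}.

Assume (iv), and fix an interpretation in a Hadamard category. Take $A,B,\lambda_i,\kappa_i$ from Lemma~\ref{lem:split}, and let $K$ exceed the orders of $A$ and $B$.

\medskip\noindent\emph{Step 1: the matrix $G$.}
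In the tree interpretation, let $\alpha(\tau)\in\NN^n$ and $\beta(\tau)\in\{0,\infty\}^{n'}$ be the components of $\mu A$ and $\mu(\omega B)$ at $\tau$. Let $\Theta$ be the finite set of values of $\beta$. For $\theta\in\Theta$, put
\[
V_\theta=\mathrm{span}_{\QQ}\{\alpha(\tau)\mid\beta(\tau)=\theta\}.
\]
Choose finitely many generators $g_{\theta,j}$ of $V_\theta\cap\NN^n$, including $g_{\theta,0}=0$. We claim that
\begin{equation}\label{eq:good}
\lambda_1g_{\theta,j}+\kappa_1\theta=\lambda_2g_{\theta,j}+\kappa_2\theta.
\end{equation}
By (iv), this equation holds with $\alpha(\tau)$ in place of $g_{\theta,j}$ whenever $\beta(\tau)=\theta$. As $\alpha(\tau)$ is finite, $\kappa_1\theta$ and $\kappa_2\theta$ are both $\infty$ or both $0$. In the first case \eqref{eq:good} is trivial. In the second, $\lambda_1$ and $\lambda_2$ agree on $V_\theta$. This proves the claim.

Take variables $y_{\theta,j}$, put $Y_\theta=\sum_jy_{\theta,j}$, and define the linear map
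\[
G(y)=\Bigl(\sum_{\theta,j}g_{\theta,j}\,y_{\theta,j},\ \sum_\theta\theta\,Y_\theta\Bigr)\in X^n\times X^{n'}.
\]
We will construct $C$ with $G\circ C=(A\times\omega B)\circ G$.

In Steps 2 and 3 we fix a symbol $f$ of arity $r$. We take $\Bl=[r]\times\Theta$ and $\Phi$ as in Lemma~\ref{lem:expand}, and one decomposition $\Phi=\sum_c\Phi_c$ from Lemma~\ref{lem:cells}. After applying Lemma~\ref{lem:pieces} we always set $y_{i,\theta,j}=y_{\theta,j}$, so that $Y_{i,\theta}=Y_\theta$. A child $(i,\tau)$ of a tree with root $f$ \emph{belongs to} the block $(i,\beta(\tau))$. The \emph{cell of the tree} is the vector $(\min(N_b,K))_b$, where $N_b$ is the number of its children in the block $b$. Every cell is the cell of some tree.

\medskip\noindent\emph{Step 2: the infinite part.}
Write $\theta=\infty\cdot\bar\theta$ with $\bar\theta\in\{0,1\}^{n'}$. Apply Lemma~\ref{lem:expand} to $B$, with the single vector $\bar\theta$ for each $\theta$, and call the resulting vectors $w_{\sigma,M}$. Put
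\[
\delta(f,c)=\infty\cdot\sum_{\sigma,M}w_{\sigma,M}\,\varphi_{\sigma,M}(c).
\]
Let $\tau$ have root $f$ and $N_b$ children in each block $b$. By Lemma~\ref{lem:tree} and \eqref{eq:exp2}, $\beta(\tau)=\infty\cdot\sum w_{\sigma,M}\,\varphi_{\sigma,M}(N)$. The number $\varphi_{\sigma,M}(N)$ is nonzero exactly when $N_b\geq M_b$ for all $b$, with equality wherever $\sigma_b=0$. Since $M_b<K$, this condition depends only on the cell of $\tau$. Therefore
\begin{equation}\label{eq:delta}
\beta(\tau)=\delta(f,c)\quad\text{for every tree $\tau$ with root $f$ and cell $c$.}
\end{equation}
In particular $\delta(f,c)\in\Theta$. In the Hadamard category, \ax{H.2}, equation \eqref{eq:exp1} and Lemma~\ref{lem:pieces}(iv) give
\begin{equation}\label{eq:Bpart}
\omega B^f\Bigl(\sum_\theta\theta\,Y_\theta\Bigr)
=\omega B^f\Bigl(\sum_\theta\bar\theta\,Y_\theta\Bigr)
=\sum_{\sigma,M}w_{\sigma,M}\sum_c\omega\,\Phi_c\langle\sigma,M\rangle(Y)
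=\sum_c\delta(f,c)\,\Phi_c(Y).
\end{equation}

\medskip\noindent\emph{Step 3: the finite part.}
Apply Lemma~\ref{lem:expand} to $A$ and the vectors $g_{\theta,j}$, obtaining vectors $v_{\sigma,M}$. For a tuple $e=(c,N',\sigma'',M'')$ put
\[
u_e=\sum_{\sigma',M'}v_{(\sigma',\sigma''),(M',M'')}\,\varphi_{\sigma',M'}(N')\in\NN^n.
\]
Let $\mathcal{E}(f,c)$ be the finite set of tuples $e$ with first entry $c$ such that $u_e\neq0$ and $\sigma''_b\neq0$ for every large block $b$. By \eqref{eq:exp1} and Lemma~\ref{lem:pieces}(i) and (ii),
\begin{equation}\label{eq:Apart}
A^f\Bigl(\sum_{\theta,j}g_{\theta,j}\,y_{\theta,j}\Bigr)=\sum_c\ \sum_{e\in\mathcal{E}(f,c)}u_e\,E_e(y).
\end{equation}

We claim that $u_e\in V_{\delta(f,c)}$ for all $e\in\mathcal{E}(f,c)$. Fix $c$ and $N'$, and let $N''$ be any multi-index over the large blocks with $|N''_b|\geq K$ for each of them. Each $g_{\theta,j}$ is a rational combination of vectors $\alpha(\tau)$ with $\beta(\tau)=\theta$. By multilinearity and Lemma~\ref{lem:tree}, $A_f(g^{(N',N'')})$ is a rational combination of vectors $\alpha(\tau)$, where $\tau$ has root $f$ and cell $c$. By \eqref{eq:delta}, it lies in $V_{\delta(f,c)}$. On the other hand, \eqref{eq:exp2} gives
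\[
A_f\bigl(g^{(N',N'')}\bigr)=\sum_{\sigma'',M''}u_{c,N',\sigma'',M''}\,\varphi_{\sigma'',M''}(N'').
\]
The terms with $\sigma''_b=0$ for some large $b$ vanish, because $|N''_b|\geq K>|M''_b|$. Lemma~\ref{lem:indep}(ii), applied to the large blocks, proves the claim. We can thus write
\[
u_e=\sum_jk_{e,j}\,g_{\delta(f,c),j}\qquad\text{with }k_{e,j}\in\NN.
\]

\medskip\noindent\emph{Step 4: the map $C$.}
We now let $f$ vary, and write $\Phi^f_c$ and $E^f_e$ for the maps constructed from $f$. Let $[j=0]$ be $1$ if $j=0$ and $0$ otherwise. Define
\[
C(y)_{\theta,j}=\sum_{(f,c)\,:\,\delta(f,c)=\theta}\Bigl([j=0]\,\Phi^f_c(Y)+\sum_{e\in\mathcal{E}(f,c)}k_{e,j}\,E^f_e(y)\Bigr).
\]
Since $g_{\theta,0}=0$, the first component of $G(C(y))$ is the sum of all the $u_eE^f_e(y)$. By \eqref{eq:Apart}, this is $A(\sum g_{\theta,j}y_{\theta,j})$. The second component is
\[
\sum_{f,c}\delta(f,c)\Bigl(\Phi^f_c(Y)+\sum_{e,j}k_{e,j}\,E^f_e(y)\Bigr).
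\]
The entries of $\delta(f,c)$ are $0$ or $\infty$. By Lemmas~\ref{lem:pieces}(iii) and~\ref{lem:basic}(ii), the summands $E^f_e$ are therefore absorbed. By \eqref{eq:Bpart}, what remains is $\omega B(\sum_\theta\theta\,Y_\theta)$. This proves that $G\circ C=(A\times\omega B)\circ G$.

Uniformity for the two components of $G$ gives $(\mu A,\mu(\omega B))=G(\mu C)$. Hence
\[
t_i=\sum_{\theta,j}\bigl(\lambda_ig_{\theta,j}+\kappa_i\theta\bigr)\,(\mu C)_{\theta,j}.
\]
By \eqref{eq:good}, the right-hand side does not depend on $i$.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Decidability}

\begin{corollary}\label{cor:dec}
It is decidable whether an equation between terms holds in all weighted relational models.
\end{corollary}
\begin{proof}
The powers of an object in a Hadamard category again form a Hadamard category. Such categories, together with an interpretation, are the models of a recursive first-order theory with one sort for each hom-set. By G\"odel's completeness theorem and Theorem~\ref{thm:main}(i), the valid equations are recursively enumerable. By Theorem~\ref{thm:main}(iv) and Lemma~\ref{lem:tree}, so are the invalid ones: search for a tree at which the two values differ.
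\end{proof}

\subsection{Relations and quantales}

When addition is idempotent, the derivative itself can serve as the remainder in \ax{H.3}. No existential axiom or auxiliary combinator is then needed.

\begin{corollary}\label{cor:bool}
For terms $t_1,t_2$, the following are equivalent and decidable:
\begin{enumerate}[(i)]
\item $t_1=t_2$ holds in every linearly uniform traced Cartesian differential category satisfying
\[
\mu y.\,(x+y)=x\qquad\text{and}\qquad f(a,x)=f(a,0)+\partial_xf(a,x)\cdot x;
\]
\item $t_1=t_2$ holds in $\Rel^{\Sr}_!$ for every idempotent continuous semiring $\Sr$, and so for every commutative unital quantale;
\item $t_1=t_2$ holds in the relational model $\Rel_!$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\Sr$ is idempotent then $\omega=1$, and the second equation of (i) is \ax{H.1}. This gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. The support map from $\Ni$ to the Boolean semiring is a continuous homomorphism, so it commutes with the interpretation of terms. Thus (iii) implies that $\sem{t_1}$ and $\sem{t_2}$ have the same support, which means that $\sem{\omega t_1}=\sem{\omega t_2}$. By Theorem~\ref{thm:main}, $\omega t_1=\omega t_2$ holds in every Hadamard category. A category as in (i) is a Hadamard category with $\omega=1$, so (i) follows. The three conditions are thus equivalent to $\sem{\omega t_1}=\sem{\omega t_2}$, which is decidable by Corollary~\ref{cor:dec}.
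\end{proof}

\section{Continuous and Closed Settings}\label{sec:limits}

Theorem~\ref{thm:main} concerns power series models and first-order terms. We now show that neither restriction can simply be dropped.

\subsection{Continuous models}\label{sec:cpo}

Call a Cartesian differential category \textbf{continuous} if each hom-set is partially ordered with least element $0$ and has suprema of increasing sequences, and if composition, tupling, sums and $\Diff$ are monotone and preserve these suprema. In this subsection $\leq$ denotes that order. Kleene iteration gives a Conway operator, which is uniform for all maps that preserve $0$ \cite{BE93,SP00}. The chain rule applied to each Kleene approximant gives \eqref{eq:rule}, as in \cite{Ehr23,GL24}. So every continuous Cartesian differential category is linearly uniform and traced.

\begin{example}\label{ex:pairs}
Take sets as objects. Let a map $I\to J$ be a pair $(F,L)$ of Scott-continuous functions $\Ni^I\to\Ni^J$, where $L$ preserves sums and $0$. Define composition, tupling, sums and the order componentwise, and put
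\[
\Diff[(F,L)]=(L\circ\pi_2,\ L\circ\pi_2).
\]
The derivative is an additive function of the direction alone, and the second derivative has both components $L\circ\pi_4$. The axioms \ax{CD.1}--\ax{CD.7} follow at once, so this is a continuous Cartesian differential category.

Take $I$ to be a singleton and $f=(F,0)$, where $F(p)=1$ if $p>1$ and $F(p)=0$ otherwise. At $x=y=1$, the first components of the two sides of \eqref{eq:intro} are $1$ and $0$. Hence the axioms of \cite{GL24}, even with linear uniformity, are incomplete for the weighted relational models.
\end{example}

For fixpoints alone, the equations of all continuous models are exactly those of iteration theories \cite{BE93}. With sums and derivatives there is no such theorem.

\begin{theorem}\label{thm:cpo}
The set of equations that hold in every continuous Cartesian differential category is not recursively enumerable.
\end{theorem}
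\begin{proof}
Let $\Gamma$ be a finite alphabet. An \emph{$\NN$-rational series} is a function
\[
r(\gamma_1\cdots\gamma_k)=\lambda M_{\gamma_1}\cdots M_{\gamma_k}\rho
\]
on $\Gamma^*$, where $\lambda$, $M_\gamma$ and $\rho$ are matrices over $\NN$. The pairs with $r\leq r'$ pointwise are not recursively enumerable \cite{SS78}. Indeed, a polynomial over $\NN$ in the numbers of occurrences of the letters is an $\NN$-rational series. For two such polynomials, $1+2pq\leq p^2+q^2$ holds everywhere exactly when $p=q$ has no solution, and Hilbert's tenth problem applies \cite{Mat93}.

Regard each letter as a unary symbol, and put $\ell_\gamma(x)=\Diff[\gamma](0,x)$, acting componentwise on tuples. Define the term
\[
t_r(x)=\lambda\,\mu z.\,\Bigl(\rho x+\sum_\gamma M_\gamma\,\ell_\gamma(z)\Bigr).
\]
In a continuous model, $t_r$ is the supremum over $k$ of the sums $\sum_{|w|<k}r(w)\,\ell_w$, where $\ell_w$ is the composite of the $\ell_\gamma$ along $w$. With one more unary symbol $f$, consider the equation
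\begin{equation}\label{eq:cpo}
f(t_r(x))+\omega f(t_{r'}(x))=\omega f(t_{r'}(x)).
\end{equation}
If $r\leq r'$, then $f\circ t_r\leq f\circ t_{r'}$ in every continuous model. The left side of \eqref{eq:cpo} then lies between $\omega f(t_{r'}(x))$ and $(1+\omega)f(t_{r'}(x))$, so the equation holds.

Conversely, suppose that $r(w)>r'(w)$ for some $w$. In Example~\ref{ex:pairs}, take $X=\Gamma^*$, and write $e_u$ for the indicator vector of a word $u$. Interpret $\gamma$ as $(S_\gamma,S_\gamma)$, where $S_\gamma$ is the shift $e_u\mapsto e_{\gamma u}$. The first component of $t_r$ sends $e_\varepsilon$ to $r$, and likewise for $r'$. Interpret $f$ as $(F,0)$, where $F(p)=e_\varepsilon$ if $p_w>r'(w)$ and $F(p)=0$ otherwise. At $x=e_\varepsilon$, the first components of the two sides of \eqref{eq:cpo} are $e_\varepsilon$ and $0$.

Thus \eqref{eq:cpo} holds in all continuous models if and only if $r\leq r'$.
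\end{proof}

\subsection{Recursion at function types}

The weighted relational models are Cartesian closed, and so interpret the differential $\lambda$-calculus \cite{ER03} with fixpoints at all types. There the degree of a polynomial can serve as a counter.

\begin{theorem}\label{thm:closed}
If mutually recursive definitions of functions $X\times X\to X$ are allowed, then the set of equations that hold in all weighted relational models is not recursively enumerable.
\end{theorem}
\begin{proof}
Take a constant symbol $e$ and a binary symbol $g$. The map $b(u,v)=\partial_1\partial_2g(0,0)\cdot(u,v)$ is bilinear. Consider a two-counter machine, started with both counters at zero. To an increment, a decrement and a successful zero test of the first counter, associate the respective operators that send $F(x_1,x_2)$ to
\[
b(x_1,F(x_1,x_2)),\qquad\partial_{x_1}F(x_1,x_2)\cdot e,\qquad F(0,x_2).
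\]
Treat the second counter in the same way. For each state $q$, define $F_q$ recursively as the sum, over the transitions $p\to q$, of the operator of that transition applied to $F_p$. For the initial state add the summand $e$.

The operators are additive and continuous. Hence $F_q$ is the sum, over all paths from the initial state to $q$ in the control graph, of the composite operator of the path applied to $e$. By induction on its length, a path contributes $0$ if it is not a legal run. If it is a legal run ending with counter values $(n_1,n_2)$, its contribution is homogeneous of degree $n_i$ in $x_i$. Take in particular $\Sr=\Ni$, $X$ a singleton, $g(u,v)=uv$ and $e=1$. The contribution of such a run is then a positive multiple of $x_1^{n_1}x_2^{n_2}$.

So the equation $F_{\mathrm{halt}}=0$ holds in all weighted relational models exactly when the machine does not halt. The set of such machines is not recursively enumerable \cite{Min67}.
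\end{proof}

\section{Conclusion and Future work}\label{sec:concl}

We have determined the first-order laws of derivatives and fixpoints in the weighted relational models. The differential-fixpoint rule, together with the Conway identities and linear uniformity, gives all the guarded laws (Section~\ref{sec:guarded}). Three further axioms give all the others (Section~\ref{sec:main}), and the resulting theory is decidable (Section~\ref{sec:cons}). Recursive axiomatizability is lost for general cpo-enriched models and for recursion at function types (Section~\ref{sec:limits}).

Several questions remain. Axiom \ax{H.3} speaks of maps that need not be terms. We do not know whether it can be replaced by finitely many equations or implications between terms, as it can in the guarded and idempotent cases. It would also be interesting to replace linear uniformity by an infinite family of equations, in the manner of Conway's group identities \cite{Kro91,BE09}.

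Our proof of decidability gives no complexity bound. The subspaces $V_\theta$ in the proof of Theorem~\ref{thm:main} suggest a saturation algorithm, and the exact complexity remains to be found.

Finally, Galal and Lemay ask how fixpoints should interact with reverse derivatives and with partially defined maps \cite[Section 9]{GL24}. Completeness gives a test for any axioms proposed in those settings.

\end{document}
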